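# A one-function proof of the Brandolese–Cortez blowup theorem for hyperelastic rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local-in-space blowup theorem of Brandolese and Cortez for the periodic rod equation. Along a characteristic, we subtract from the steepness of the wave a multiple of the total variation of its height. This cancels the nonlocal term and leaves one separable differential inequality. The proof works directly in $H^s$, $s>3/2$, for both signs of the material parameter, and gives a sharper bound on the lifespan. We also derive the accompanying estimates of the threshold by completing a square, without weighted Sobolev spaces or an existence theory for minimizers.

## 1. The theorem and earlier work

Let $\mathbb S=\mathbb R/\mathbb Z$, $\gamma\ne0$ and $\alpha=(3-\gamma)/\gamma$. The periodic rod equation is

$$
u_t+\gamma uu_x=-\frac\gamma2\,\partial_x\,p*(\alpha u^2+u_x^2),\qquad u(0)=u_0. \tag{1}
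$$

Here $p(x)=\cosh(x-\frac12)/(2\sinh\frac12)$, $0\le x\le1$, is the even periodic kernel of $(1-\partial_x^2)^{-1}$. The case $\gamma=1$ is the Camassa–Holm equation.

The only facts about (1) that we quote belong to the standard local theory, which the original proof also assumes (see [8] and [2, §1]).

> **Local theory.** For $u_0\in H^s(\mathbb S)$, $s>3/2$, there is a unique maximal solution $u\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$. Its $H^1$ norm is constant. If $T^*<\infty$, then $u_x$ is unbounded on $[0,T^*)\times\mathbb S$.

Following [2], define

$$
Q_\beta(f)=\int_0^1(p+\beta p')(\alpha f^2+f'^2)\,dx,
$$

$$
I(\alpha,\beta)=\inf\{Q_\beta(f): f\in H^1(0,1),\ f(0)=f(1)=1\}.
$$

Call $\beta\ge0$ *admissible* if $I(\alpha,\beta)\ge\alpha-\beta^2$. Let $\beta_\gamma\in[0,\infty]$ be the infimum of the admissible numbers.

**Theorem 1.** *Let $\beta_\gamma<\infty$ and $u_0\in H^s(\mathbb S)$, $s>3/2$. Suppose that at some point $x_0$*

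$$
m:=-\operatorname{sgn}(\gamma)\,u_0'(x_0)\;>\;h:=\beta_\gamma|u_0(x_0)|.
$$

*Then*

$$
T^*\le\frac1{|\gamma|h}\log\frac{m+h}{m-h}\le\frac{2}{|\gamma|\sqrt{m^2-h^2}}, \tag{2}
$$

*where the middle term means $2/(|\gamma|m)$ if $h=0$. Moreover, along some characteristic $x'(t)=\gamma u(t,x(t))$,*

$$
u_x(t,x(t))=-\frac{2}{\gamma(T^*-t)}+O(T^*-t)\qquad\text{as }t\uparrow T^*. \tag{3}
$$

The main theorem of Brandolese and Cortez [2, Theorem 2.1] has the same hypotheses. It bounds $T^*$ by the last expression in (2), printed there with $\gamma$ for $|\gamma|$, and gives the leading term of (3) for some $x(t)$. Theorem 1 therefore contains it.

### Earlier proofs

The local-in-space criterion is due to Brandolese [1], who treated $1\le\gamma\le4$ using two exponentially weighted Lyapunov functions, building on McKean [11] and Constantin [5]. The simplest earlier proof I know is that of [2], also used in [3]. It proceeds as follows:

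1. Approximate the datum by $H^3$ data and use continuous dependence.
2. Derive the coupled inequalities $f',g'\ge\frac\gamma2fg$ for $f,g=-u_x\pm\beta u$ along a characteristic (for $\gamma>0$).
3. Show by an exit-time argument that $(f,g)$ stays in the positive quadrant.
4. Pass to a third function, $\sqrt{fg}$, and obtain a Riccati inequality for it from the arithmetic–geometric mean inequality.

Recent work on the Camassa–Holm equation uses the same pair of functions [10] and quotes the resulting square-root lifespan bound [9, Lemma 2.5].

The classical proof of the blowup rate [5, 7] differentiates $\inf_xu_x$ by means of a theorem of Constantin and Escher [6]. The argument in [2] instead follows the characteristic from $x_0$, which need not break (see the remark in Section 2).

### What is new

The main simplification is Step 3 below. One scalar function replaces the coupled system, the invariant quadrant and the geometric mean. It also gives the first bound in (2), which grows like $\log\frac1{m-h}$ rather than $(m-h)^{-1/2}$ as $m\downarrow h>0$.

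The rate follows from a compactness argument, with no differentiation of an infimum. It uses the arctangent of the slope, a variable I borrow from Bressan and Constantin [4]. No approximation of the datum is needed.

Steps 1 and 2 are known facts, namely the equations along characteristics and the convolution estimate of [2]. Their proofs are included, so Section 2 is the entire proof of Theorem 1. Sections 3 and 4 recover the other principal results of [2] on the circle.

## 2. Proof of Theorem 1

Put $v=\frac\gamma2u$ and $P=p*(\alpha v^2+v_x^2)$. For either sign of $\gamma$,

$$
v_t+2vv_x=-P_x,\qquad P_{xx}=P-\alpha v^2-v_x^2.
$$

By Sobolev embedding, $v$ is $C^1$ and $P,P_x,P_{xx}$ are continuous on $[0,T^*)\times\mathbb S$.

**Step 1. Characteristics.** Let $q_t=2v(t,q)$ and $q(0,\xi)=\xi$, and set

$$
U=v(t,q),\qquad w=-v_x(t,q).
$$

Each $q(t,\cdot)$ is a $C^1$ diffeomorphism of $\mathbb S$, and $J=q_\xi>0$ satisfies $J_t=-2wJ$. Differentiating $U=v(0,\xi)-\int_0^tP_x(\tau,q)\,d\tau$ in $\xi$ gives

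$$
wJ=w(0,\xi)+\int_0^tP_{xx}(\tau,q)\,J\,d\tau .
$$

Hence $w$ is $C^1$ in $t$ and $w_t=2w^2+P_{xx}(t,q)$. Thus

$$
U_t=-P_x(t,q),\qquad w_t=w^2+(P-\alpha v^2)(t,q). \tag{4}
$$

**Step 2. The meaning of $\beta_\gamma$.** Let $\beta$ be admissible. Then $Q_\beta(f)\ge(\alpha-\beta^2)f(0)^2$ for all $f\in H^1(\mathbb S)$. This follows by homogeneity when $f(0)\neq0$, and by continuity when $f(0)=0$. Since $p$ is even, the function $f(\eta)=v(t,x\mp\eta)$ has $Q_\beta(f)=(P\pm\beta P_x)(t,x)$. Therefore

$$
P-\alpha v^2\ge\beta|P_x|-\beta^2v^2. \tag{5}
$$

This inequality is closed in $\beta$, so it holds for $\beta=\beta_\gamma$.

**Step 3. The lifespan.** Fix $\xi=x_0$ and let $a=\beta_\gamma U$. By (4) and (5),

$$
w'\ge w^2-a^2+|a'|.
$$

Define

$$
k(t)=|a(0)|+\int_0^t|a'|\,d\tau,\qquad y=w-k.
$$

Since $k'=|a'|$ and $k\ge|a|$,

$$
\boxed{\,y'\ge w^2-k^2=(w+k)\,y.\,}
$$

We have $w(0)=|\gamma|m/2$ and $k(0)=|\gamma|h/2$, so $y(t)\ge y(0)\exp\int_0^t(w+k)\,d\tau>0$. As $w+k=y+2k$ and $k\ge k(0)$, it follows that $y'\ge y\,(y+2k(0))$. Separating variables,

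$$
T^*\le\int_{y(0)}^\infty\frac{dy}{y\,(y+2k(0))}
=\frac2{|\gamma|}\int_m^\infty\frac{dz}{z^2-h^2}
\le\frac2{|\gamma|}\int_m^\infty\frac{z\,dz}{(z^2-h^2)^{3/2}}.
$$

Evaluating the last two integrals gives (2).

**Step 4. The rate.** Conservation of the $H^1$ norm gives $|P-\alpha v^2|\le M$, where $M$ depends only on $\gamma$ and a bound for $\|u_0\|_{H^1}$. By (4),

$$
|\partial_t\arctan w|\le\frac{w^2+M}{1+w^2}\le1+M. \tag{6}
$$

So $\arctan w$ converges uniformly as $t\uparrow T^*$, and extends continuously to the compact set $[0,T^*]\times\mathbb S$. Since $w$ is unbounded, the modulus of this extension attains the value $\pi/2$, necessarily at a point $(T^*,\xi)$.

For this $\xi$ we have $1/w\to0$ as $t\uparrow T^*$, and (4) gives $(1/w)'=-1+O(w^{-2})$. Integrating up to $T^*$ yields $1/w\sim T^*-t$, and then $1/w=(T^*-t)+O((T^*-t)^3)$. Since $u_x(t,q)=-2w/\gamma$, this is (3) with $x(t)=q(t,\xi)$. ∎

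**Remark.** One cannot in general take $\xi=x_0$. Let $\gamma=3$, so that $\alpha=\beta_\gamma=0$. Take smooth data with $\|u_0\|_{H^1}\le1$ and $\min u_0'\to-\infty$. Then $M$ is fixed, while $T^*\to0$ by (2) applied at the steepest point. Choose instead a point $x_0$ with $w(0,x_0)=1$. It satisfies the hypothesis of the theorem. But for small $T^*$, (6) gives $|\arctan w(t,x_0)|\le\pi/4+(1+M)T^*<\pi/2$, so the slope stays bounded on this characteristic.

## 3. Global solutions with a zero

**Corollary.** *If $\beta_\gamma<\infty$, a global solution that vanishes at one point $(t_0,x_0)$ is identically zero.*

*Proof* (as in [2]). Let $f=\gamma u(t_0,\cdot)$. Theorem 1, applied from time $t_0$, gives $f'+\beta_\gamma|f|\ge0$ everywhere. Suppose $f\not\equiv0$. By periodicity, $f$ has two zeros $x_1<x_2$ between which it has a strict sign $\varepsilon=\pm1$. Then $e^{\varepsilon\beta_\gamma x}f$ is nondecreasing on $[x_1,x_2]$ and vanishes at both ends, a contradiction. So $f\equiv0$, and conservation of the $H^1$ norm gives $u\equiv0$. ∎

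Together with Theorem 2 below, this gives [2, Corollary 1.2].

## 4. The size of $\beta_\gamma$

We now prove the quantitative companion theorem [2, Theorem 2.2]. The original proof introduces weighted Sobolev spaces, proves a boundary growth estimate and a degenerate Poincaré inequality, constructs minimizers by the Lax–Milgram theorem, and excludes a singular Legendre solution.

The classical Jacobi–Picone identity, (7) below, replaces all of these steps. A constant-coefficient form of it was used on the line in [1]. The two explicit solutions and the interpolation in $\beta$ come from [2].

Let $\kappa=\coth\frac12$. For $\alpha\ge-4$, put $\mu=\sqrt{\alpha+1/4}$, which may be imaginary, and define

$$
A(\alpha)=-\frac12+\mu\,\frac{\cosh\frac12\cosh\mu-1}{\sinh\frac12\sinh\mu},\qquad
B(\alpha)=\frac{(e+1)^2}{2e}\,\frac{\mathsf P'_{\mu-1/2}(\cosh1)}{\mathsf P_{\mu-1/2}(\cosh1)}.
$$

Here $\mathsf P_\nu$ is the Legendre function of the first kind, and expressions at $\mu=0$ are read as limits.

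We will see that $\kappa^2+B(\alpha)-\alpha$ has exactly two zeros $\alpha_1^-<-1<\alpha_1^+$ in $[-4,\infty)$. Likewise $1+A(\alpha)-\alpha$ has exactly two zeros $\alpha_2^-<-1<\alpha_2^+$. Put $\gamma_j^\pm=3/(1+\alpha_j^\pm)$. Then $\alpha\in[\alpha_j^-,\alpha_j^+]$ means

$$
\gamma\in\Gamma_j:=(-\infty,\gamma_j^-]\cup[\gamma_j^+,\infty).
$$

These are the constants of [2], where they are evaluated as

$$
\gamma_1^-=-1.036\ldots,\quad\gamma_1^+=0.269\ldots,\quad\gamma_2^-=-1.508\ldots,\quad\gamma_2^+=0.575\ldots
$$

**Theorem 2.** *We have $\beta_\gamma<\infty$ for all $\gamma\in\Gamma_1$. More precisely:*

1. *If $\gamma\in\Gamma_2$, then $\beta_\gamma\le\sqrt{\alpha-A(\alpha)}$.*
2. *If $\gamma\in\Gamma_1$ is not interior to $\Gamma_2$, then $\beta_\gamma\le\frac12\big(-b+\sqrt{b^2-4c}\big)$, where $b=(B-A)/(\kappa-1)$ and $c=A-b-\alpha$.*
3. *The limit $\beta_\infty=\lim_{|\gamma|\to\infty}\beta_\gamma$ exists, and $\beta_\infty\le\sqrt{-1-A(-1)}=0.296\ldots$*

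*Proof.* Write $\omega=p+\beta p'$ on $(0,1)$. Suppose that $\omega\ge0$, and that $\phi\in C^2[0,1]$ is a positive solution of $(\omega\phi')'=\alpha\omega\phi$. The function $r=\phi'/\phi$ satisfies $(\omega r)'=\omega(\alpha-r^2)$. Hence, for every $f\in H^1(0,1)$,

$$
\omega(\alpha f^2+f'^2)=\omega(f'-rf)^2+(\omega rf^2)'. \tag{7}
$$

So $Q_\beta(f)\ge[\omega rf^2]_0^1$, with equality for multiples of $\phi$. We apply this twice, with $\alpha\ge-4$.

**The case $\beta=1$.** Here $\omega=e^x/(e-1)$. Take

$$
\phi(x)=e^{-x/2}\,\frac{\sqrt e\,\sinh(\mu x)+\sinh(\mu(1-x))}{\sinh\mu}.
$$

This function is positive, since $\mu$ is either real or imaginary with $|\mu|<\pi$. Also $\phi(0)=\phi(1)=1$. Thus

$$
I(\alpha,1)=\frac{e\phi'(1)-\phi'(0)}{e-1}=A(\alpha).
$$

**The case $\beta=\kappa$.** Here $\omega=\sinh x/(\cosh1-1)$. Take the regular solution

$$
\phi(x)=\mathsf P_{\mu-1/2}(\cosh x)=\sum_{n\ge0}d_n\sinh^{2n}(x/2),\qquad d_0=1,\quad d_{n+1}=\frac{\alpha-n(n+1)}{(n+1)^2}\,d_n.
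$$

We check that it is positive on $[0,1]$. If $\alpha\ge0$, the equation shows that $\phi$ is nondecreasing as long as it is positive, so $\phi\ge1$. If $-4\le\alpha<0$, the series alternates. Since $\sinh^2\frac12<0.272$, the moduli $\tau_n$ of its terms satisfy $\tau_1<1.1$, $\tau_2\ge\tau_1^2/4$, and $\tau_{n+1}\le\tau_n/3$ for $n\ge2$. Hence $\phi\ge1-\tau_1+\tau_1^2/6>0$.

Since $\omega(0)=0$ and $\omega(1)=\kappa$, identity (7) gives

$$
I(\alpha,\kappa)\ge\min_{f(1)=1}Q_\kappa(f)=\kappa\,\frac{\phi'(1)}{\phi(1)}=B(\alpha).
$$

In fact equality holds: adding a multiple of $\min(1,\log x/\log\varepsilon)$ adjusts $f(0)$ at a cost that tends to zero with $\varepsilon$.

**Parts 1 and 2.** As infima of affine functions, $A$ and $B$ are concave, and $I$ is concave in each variable. We have $\kappa^2\approx4.68$ and, to two decimals,

| $\alpha$ | $-4$ | $-1$ | $12$ |
|---|---|---|---|
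| $A(\alpha)$ | $-6.08$ | $-1.09$ | $6.68$ |
| $B(\alpha)$ | $-9.18$ | $-1.14$ | $6.05$ |

The concave functions $\kappa^2+B-\alpha$ and $1+A-\alpha$ therefore have signs $-,+,-$ at these three points. Each has exactly two zeros, and is positive precisely between them.

The reflection $x\mapsto1-x$ shows that $I$ is even in $\beta$, and the choice $f\equiv1$ gives $I\le\alpha$. By concavity in $\beta$,

$$
I(\alpha,\beta)\ge A\quad(0\le\beta\le1),\qquad
I(\alpha,\beta)\ge A+b(\beta-1)\quad(1\le\beta\le\kappa).
$$

In part 1, $\sqrt{\alpha-A}$ lies in $[0,1]$, so it is admissible. In part 2, the polynomial $\beta^2+b\beta+c$ is nonpositive at $1$ and nonnegative at $\kappa$. Its larger root lies in $[1,\kappa]$, so it is admissible.

**Part 3.** As $|\gamma|\to\infty$, we have $\alpha\to-1$. Put $D(\alpha,\beta)=\alpha-I(\alpha,\beta)$. For $\alpha>-4$ and $|\beta|\le1$, this function is finite and convex in each variable. It is therefore continuous in $\alpha$. Being even in $\beta$, it is nondecreasing for $\beta\in[0,1]$.

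We have $D(-1,1)=0.087\ldots<1/9$. The test function $f=1+\frac12x(1-x)$ and the bounds $0.95<p<1.1$ give

$$
D(-1,0)\ge\int_0^1p\,(f^2-1-f'^2)\,dx\ge\frac{0.95}{6}-\frac{1.1}{12}>\frac1{16}.
$$

Thus $1/16<D<1/9$ for $0\le\beta\le1$ and all $\alpha$ near $-1$. For such $\alpha$, the function $\beta^2-D$ is negative on $[0,\frac14]$ and positive at $\frac13$.

On $[\frac14,\frac13]$, convexity bounds the slopes of $D$ by $\frac{1/9}{2/3}=\frac16$, while the slopes of $\beta^2$ are at least $\frac12$. So $\beta^2-D$ is continuous and strictly increasing there, and $\beta_\gamma$ is its unique zero in this interval. This zero depends continuously on $\alpha$, because $D$ does for each fixed $\beta$. Hence $\beta_\infty$ exists, and part 1 gives the stated bound. ∎

Finally, suppose $|u_0'(x_0)|>\beta_\infty|u_0(x_0)|$. Part 3 and (2) give $T^*=O(1/|\gamma|)$ as $|\gamma|\to\infty$ with $\gamma u_0'(x_0)<0$. This is [2, Corollary 1.1].

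## References

1. L. Brandolese, *Local-in-space criteria for blowup in shallow water and dispersive rod equations*, Comm. Math. Phys. 330 (2014), 401–414. arXiv:1210.7782.
2. L. Brandolese and M. F. Cortez, *On permanent and breaking waves in hyperelastic rods and rings*, J. Funct. Anal. 266 (2014), 6954–6987. arXiv:1311.5170.
3. L. Brandolese and M. F. Cortez, *Blowup issues for a class of nonlinear dispersive wave equations*, J. Differential Equations 256 (2014), 3981–3998. arXiv:1403.1798.
4. A. Bressan and A. Constantin, *Global conservative solutions of the Camassa–Holm equation*, Arch. Ration. Mech. Anal. 183 (2007), 215–239.
5. A. Constantin, *Existence of permanent and breaking waves for a shallow water equation: a geometric approach*, Ann. Inst. Fourier 50 (2000), 321–362.
6. A. Constantin and J. Escher, *Wave breaking for nonlinear nonlocal shallow water equations*, Acta Math. 181 (1998), 229–243.
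7. A. Constantin and J. Escher, *On the blow-up rate and the blow-up set of breaking waves for a shallow water equation*, Math. Z. 233 (2000), 75–91.
8. A. Constantin and W. A. Strauss, *Stability of a class of solitary waves in compressible elastic rods*, Phys. Lett. A 270 (2000), 140–148.
9. S. Liu, Z. Luo and Z. Yin, *A momentum criterion for wave breaking in the Camassa–Holm equation with linear dispersion*, arXiv:2611.41245 (2026).
10. Z. Luo, W. Ye and Z. Yin, *A complete characterization of wave breaking for the Camassa–Holm equation*, arXiv:2612.09972 (2026).
11. H. P. McKean, *Breakdown of a shallow water equation*, Asian J. Math. 2 (1998), 867–874.
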